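\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\d}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Maximal averages at the critical exponent]
{Maximal averages over smooth surfaces at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich and Sawyer conjectured that, for $p>2$, the maximal average over dilates of a surface is bounded on $L^p$ exactly when the distance to every plane missing the origin is locally integrable to the power $-1/p$. In $\R^3$ this is known for real analytic surfaces. For smooth surfaces, Ikromov, Kempe and M\"uller left open the case in which $p$ equals the height, where the answer depends on flat terms. We prove the conjecture, including this exponent and without any transversality assumption, for all smooth surfaces of finite type which are locally definable in an o-minimal structure. For an arbitrary smooth transversal surface, we prove boundedness when slabs of width $\delta$ have surface measure $O(\delta^{1/p}(\log 1/\delta)^{-\gamma})$ with $\gamma>p/(p-1)$. The number $p/(p-1)$ cannot be lowered for any integer $p\geq3$.
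\end{abstract}
\maketitle

\section{Introduction}

We study the maximal operators
\begin{equation}\label{eq:max}
\M_\rho f(x)=\sup_{t>0}\Big|\int_S f(x-ty)\rho(y)\,d\sigma(y)\Big|
\quad\text{for $x\in\R^3$},
\end{equation}
where $S$ is a ($C^\infty$) smooth surface in $\R^3$, $\sigma$ is its surface measure and $\rho\in C_0^\infty(S)$ is nonnegative. Since the theorems of Stein \cite{Ste76} on spheres and Bourgain \cite{Bou86} on circles, a basic problem has been to read off from the geometry of $S$ the exponents $p$ for which such operators are bounded on $L^p$. We are concerned with the range $p>2$.

For real analytic surfaces, the problem has been solved by Ikromov, Kempe and M\"uller \cite{IKM10} and by Lee, Lee, Oh and Oh \cite{LLOO26}. Near a point whose tangent plane misses the origin, boundedness holds if and only if $p$ exceeds the \emph{height} $h$ of the surface, a number determined by the Taylor series.

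For smooth surfaces, the Taylor series does not decide what happens at $p=h$, and this exponent was left open in \cite{IKM10}. The difficulty comes from graphs of $1+\phi$ where, in suitable curvilinear coordinates,
\begin{equation}\label{eq:intro}
\phi=v^bG(u,v)+\text{(flat function)},
\end{equation}
and $G(u,0)$ vanishes at $u=0$ to an order $a<b$. Here $h=b$. The aim of this paper is to find out when the flat function makes $\M_\rho$ bounded on $L^b$.

Our starting point is the work of Kamimoto and Nose \cite{KaN20} on local zeta functions of a monomial with a flat perturbation. They enclose the zeros created by the flat function in a thin cusp. Outside the cusp the Taylor series governs the function. Inside it they apply a van der Corput-type lemma on each slice, as in Greenblatt \cite{Gre06}, and the exponent defining the decomposition is finally taken large. We use the same scheme, with a decomposition depending on the frequency and a van der Corput-type lemma for averaging operators. At $p=b$ the slices give only a uniform bound for each dyadic frequency. The additional decay needed for summation comes from a bilinear estimate, which shows that slices with different tangent planes hardly interact.

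Section 2 recalls earlier work and formulates the problem, and Section 3 contains our results. After preparations in Sections 4 and 5, the proofs are given in Sections 6--8. The facts we need about Newton polyhedra and o-minimal structures are collected in the Appendix.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$ with a constant independent of the parameters being varied, and $A\sim B$ means $A\lesssim B\lesssim A$. The letter $\epsilon$ stands for small positive constants, and $p'=p/(p-1)$.
\item $d_H(y)=\dist(y,H)$ for an affine plane $H$, and $T_P$ is the affine tangent plane of $S$ at $P$.
\item $\chi\in C_0^\infty((-2,2))$ is even, equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. The operator $P_{\leq n}$ has Fourier multiplier $\chi(2^{-n}|\xi|)$, and $P_n=P_{\leq n}-P_{\leq n-1}$.
\item $M_{\rm HL}$ is the Hardy--Littlewood maximal operator. Operator bounds are proved for Schwartz functions. Bounds for \eqref{eq:max} extend to nonnegative lower semicontinuous functions by monotone convergence.
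\end{itemize}

\section{Known results and description of the problem}

A point $P\in S$ is \emph{transversal} if $0\notin T_P$. It is of \emph{finite type} if $T_P$ has finite order of contact with $S$ at $P$. The surface is said to have one of these properties if all its points do. We say that \emph{$\M$ is $L^p$ bounded near $P$} if $\M_\rho$ is bounded on $L^p(\R^3)$ for all $\rho$ supported in some neighborhood of $P$. All these notions are invariant under invertible linear maps.

\subsection{The conjecture of Iosevich and Sawyer}

\begin{theorem}[Iosevich--Sawyer \cite{IoS96}]\label{thm:IS}
If $\M_\rho$ is bounded on $L^p$, where $p>1$, then $\int_S d_H^{-1/p}\rho\,d\sigma<\infty$ for every plane $H$ with $0\notin H$.
\end{theorem}

Iosevich and Sawyer \cite[Conjecture 1]{IoS97} conjectured that, for $p>2$, all the operators $\M_\rho$ are bounded on $L^p$ if and only if
\begin{equation}\label{eq:IS}
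d_H^{-1/p}\in L^1_{\rm loc}(S)\quad\text{for every plane $H$ with $0\notin H$}.
\end{equation}
They proved this for convex hypersurfaces of finite line type in every dimension.

\subsection{Transversal points}

After a linear transformation, a transversal point becomes $P=(0,0,1)$ and $S$ is locally the graph of $1+\phi$, where $\phi(0)=0$ and $\nabla\phi(0)=0$. Let $h$ be the height of $\phi$ (see Appendix A.1).

\begin{theorem}[Ikromov--Kempe--M\"uller \cite{IKM10}]\label{thm:IKM}
Let $P$ be a transversal point of finite type of a smooth surface. Then $\M$ is $L^p$ bounded near $P$ if $p>\max\{h,2\}$. It is not if $1<p<h$, nor if $1<p=h$ and $S$ is real analytic.
\end{theorem}

See \cite{Gre13} for related results by another method. In the smooth case, special examples in \cite{IoS97} show that boundedness can occur at $p=h$. The conjecture at this exponent is stated as open in the introduction of \cite{IKM10}; see also \cite{BDIM19}.

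\begin{question}
Let $p=h>2$. When is $\M$ bounded on $L^p$ near $P$, and for which smooth surfaces is \eqref{eq:IS} the right condition?
\end{question}

\subsection{Non-transversal points}

Extending a theorem of Zimmermann \cite{Zim14}, Lee, Lee, Oh and Oh \cite{LLOO26} proved that $\M$ is $L^p$ bounded for all $p>2$ near every non-transversal point of a real analytic hypersurface. Together with Theorem \ref{thm:IKM}, this establishes the conjecture for real analytic surfaces in $\R^3$. An example in \cite{Zim14} shows that their theorem fails for general smooth surfaces, and they ask to which smooth surfaces it extends.

\section{Main results}

We call a smooth surface \emph{tame} if each of its points has a neighborhood in $S$ which is definable in some o-minimal expansion of the real field (see Appendix A.2). Real analytic surfaces are tame. So are the graphs of smooth functions built from restricted analytic functions, $\exp$ and $\log$ by finitely many algebraic operations and compositions. In particular, flat terms such as $e^{-1/|u|^\alpha}$ are allowed.

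\begin{theorem}\label{thm:tame}
Let $S$ be a tame smooth surface in $\R^3$, let $P\in S$ and let $p>2$.
\begin{enumerate}
\item[(i)] If $P$ is transversal, then $\M$ is $L^p$ bounded near $P$ if and only if $d_{T_P}^{-1/p}$ is integrable on a neighborhood of $P$ in $S$.
\item[(ii)] If $P$ is non-transversal and of finite type, then $\M$ is $L^p$ bounded near $P$.
\end{enumerate}
Consequently, the conjecture of Iosevich and Sawyer holds for every tame smooth surface of finite type in $\R^3$ and every $p>2$.
\end{theorem}

The last assertion follows from (i), (ii), Theorem \ref{thm:IS} and a partition of unity.

The second theorem needs no assumption on the flat terms. For an open set $V\subset S$, put
\[
\omega_V(\delta)=\delta^{-1/p}\sup_H\sigma(\{y\in V:d_H(y)<\delta\}),
\]
where $H$ runs over all planes.

\begin{theorem}\label{thm:smooth}
\begin{enumerate}
\item[(i)] Let $P$ be a transversal point of a smooth surface in $\R^3$ and let $p>2$. If
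\[
\int_0^1\omega_V(\delta)^{1/p'}\,\frac{d\delta}{\delta}<\infty
\]
for a neighborhood $V$ of $P$, then $\M$ is $L^p$ bounded near $P$. In particular, this is so if
\begin{equation}\label{eq:log}
\omega_V(\delta)=O\big((\log1/\delta)^{-\gamma}\big)\quad\text{as $\delta\to0$}
\end{equation}
for some $\gamma>p'$.
\item[(ii)] For every integer $p\geq3$ there is a transversal smooth surface $S$ of finite type such that \eqref{eq:log} holds with $V=S$ for all $\gamma<p'$, while $\M$ fails to be $L^p$ bounded near some point of $S$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Consider the functions of \cite{Gre06}, \cite{KaN19},
\[
\phi(u,s)=u^as^b+u^as^{b-q}e^{-1/|u|^\alpha},
\]
where $0\leq a<b$, $b\geq3$, $\alpha>0$ and $q$ is even with $2\leq q\leq b$. We have $\int_{-1}^1|\phi|^{-1/b}ds\sim|u|^{-a/b-\alpha}$ for small $u$. By Theorem \ref{thm:tame}, the maximal operator of the graph of $1+\phi$ is $L^b$ bounded near $(0,0,1)$ if and only if $\alpha<1-a/b$.

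(2) Only integers can occur in Theorem \ref{thm:smooth} (ii). For other $p>2$, every $\gamma>0$ suffices by Lemma \ref{lem:model} below and Theorem \ref{thm:IKM}.

(3) Condition \eqref{eq:log} implies \eqref{eq:IS} on $V$ as soon as $\gamma>1$. Thus the threshold $p'$ is larger than the one suggested by \eqref{eq:IS}, and tameness cannot be omitted from Theorem \ref{thm:tame} (i).
\end{remark}

Table 1 summarizes the situation at a transversal point.

\begin{table}[h]
\caption{$L^p$ boundedness near $P$ for $p=h>2$.}
\begin{tabular}{l|l}\toprule
real analytic & never holds \cite{IKM10}\\
tame & holds if and only if $d_{T_P}^{-1/p}$ is integrable near $P$\\
smooth & follows from \eqref{eq:log} if $\gamma>p'$, but not if $\gamma<p'$ ($p\in\Z$)\\
\bottomrule
\end{tabular}
\end{table}

Our arguments leave the following two cases undecided.

\begin{question}
Is \eqref{eq:log} with $\gamma=p'$ sufficient? Does Theorem \ref{thm:tame} (ii) hold at points which are not of finite type?
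\end{question}

\section{Auxiliary lemmas}

Fix $p>2$ and an integer $N>p+5$ large enough for Theorem \ref{thm:MSS} below. In this section, $\phi$ is a smooth function of $z=(u,s)$ on a disc of radius at most $2$ about the origin, with $\phi(0)=0$ and $|\nabla\phi|\leq1/4$. For $w\in\R^3$ and a bounded function $\eta$ with compact support in the disc, put
\begin{gather*}
Y(z)=w+(z,\phi(z)),\qquad W=1+|w|,\\
A_t[\eta]f(x)=\int f(x-tY(z))\eta(z)\,dz.
\end{gather*}
Constants may depend on a bound for $\|\phi\|_{C^{N+1}}$, but not on $w$.

\subsection{Frequency localization}

Let $\F_\lambda^*$ be the space of Schwartz functions with spectrum in $\{\lambda/2\leq|\xi|\leq2\lambda\}$. Let $\F_\lambda$ be the subspace for which the spectrum also lies in $\{|\xi'|\leq|\xi_3|\}$, where $\xi'=(\xi_1,\xi_2)$. Denote by $E_\lambda(\eta)$ and $M_\lambda(\eta)$ the best constants in
\begin{align*}
\|A_t[\eta]f\|_{L^p(\R^3\times[1,2])}&\leq E_\lambda(\eta)\|f\|_p,\\
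\Big\|\sup_{1\leq t\leq2}|A_t[\eta]f|\Big\|_p&\leq M_\lambda(\eta)\|f\|_p
\end{align*}
for $f\in\F_\lambda$. Define $M^*_\lambda(\eta)$ in the same way with $\F^*_\lambda$. The next lemma is standard.

\begin{lemma}\label{lem:freq}
\begin{enumerate}
\item[(i)] $M_\lambda(\eta)\lesssim(1+\lambda W)^{1/p}\big(E_\lambda(\eta)+\sum_{i=1}^3E_\lambda(\eta Y_i/W)\big)$.
\item[(ii)] $M_\lambda^*(\eta)\lesssim(1+\lambda W)^{1/p}\|\eta\|_1$. If $\lambda\geq1$, then also
\[
M^*_\lambda(\eta)\lesssim M_\lambda(\eta)+W^{1/p}\lambda^{-1}\|\eta\|_{C^N}.
\]
\item[(iii)] For any sequence of amplitudes $\eta_k$,
\[
\Big\|\sup_{n\in\Z}\ \sup_{1\leq2^nt\leq2}\ \sum_k|A_t[\eta_k]P_{n+k}f|\Big\|_p
\lesssim\sum_kM^*_{2^k}(\eta_k)\,\|f\|_p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the inequality
\[
\sup_{1\leq t\leq2}|F|^p\leq\int_1^2|F|^pdt+p\int_1^2|F|^{p-1}|\d_tF|\,dt
\]
to $F=A_t[\eta]f$. Since $\d_tF=-\sum_iA_t[\eta Y_i]\d_if$ and $\|\d_if\|_p\lesssim\lambda\|f\|_p$, H\"older's inequality gives (i) and the first part of (ii).

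For the second part, use a smooth homogeneous multiplier to write $f=f_1+f_2$, where $f_1\in\F_\lambda$ and $|\xi'|\geq|\xi_3|/2$ on the spectrum of $f_2$. Near this spectrum $|\xi'+\xi_3\nabla\phi|\gtrsim\lambda$. Integration by parts in $z$ gives $\|A_t[\eta]f_2\|_p\lesssim\lambda^{-2}\|\eta\|_{C^N}\|f_2\|_p$, and we argue as before.

For (iii), replace the supremum in $n$ by the $\ell^p$ norm and rescale. The left side is then at most $\sum_kM^*_{2^k}(\eta_k)(\sum_n\|P_nf\|_p^p)^{1/p}$. The last factor is $O(\|f\|_p)$ by interpolation between $p=2$ and $p=\infty$.
\end{proof}

Our hypotheses on amplitudes will always be stable under multiplication by $Y_i/W$. We therefore pass from $E_\lambda$ to $M_\lambda$ by (i) without mentioning these factors.

\subsection{Averages over plane curves}

For functions $g,\eta$ of one variable, let $e_\lambda(g,\eta)$ be the best constant in
\[
\Big\|\int F(x_2-ts,x_3-tg(s))\eta(s)\,ds\Big\|_{L^p(\R^2\times[1,2])}\leq e_\lambda(g,\eta)\|F\|_p
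\]
for $F$ with spectrum in $\{|\xi_3|\geq\lambda/4\}$. Clearly $e_\lambda(g,\eta)\leq\|\eta\|_1$. Translations of $x$ depending on $t$ preserve the norm on the left, and vertical shears preserve $\xi_3$. Hence $e_\lambda$ does not change when an affine function is added to $g$, and
\begin{equation}\label{eq:scale}
e_\lambda(g,\eta)=r\,e_{\lambda\delta}\big(\delta^{-1}g(s_1+r\,\cdot),\eta(s_1+r\,\cdot)\big)\quad\text{for $r,\delta>0$}.
\end{equation}
In the same way, Minkowski's inequality and Fubini's theorem give
\begin{equation}\label{eq:slice}
E_\lambda(\eta)\leq\int e_\lambda\big(\phi(u,\cdot),\eta(u,\cdot)\big)\,du.
\end{equation}
By a rotation of the $z$-plane, the slices may be taken in any direction.

We use the local smoothing theorem in the following form.

\begin{theorem}[Mockenhaupt--Seeger--Sogge \cite{MSS92}, \cite{MSS93}]\label{thm:MSS}
For $p>2$ there are $\beta>1/p$ and $N$ with the following property. If $\eta$ is supported in an interval $I$ of length $\sim1$, $|g''|\gtrsim1$ on $I$, and $\|g\|_{C^N(I)}+\|\eta\|_{C^N}\lesssim1$, then $e_\lambda(g,\eta)\leq C\lambda^{-\beta}$. The constant depends only on $p$ and the implied bounds.
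\end{theorem}

Decreasing $\beta$, we assume that $1/p<\beta<1/(p-1)$. The following consequence is of a kind used in \cite{Ios94} and \cite{IKM10}.

\begin{lemma}\label{lem:shift}
Suppose that $|\d_e^2\phi|\gtrsim1$ on $\{|z|<2\}$ for a unit vector $e$, and that $\eta$ is a fixed smooth function supported in $\{|z|\leq1\}$. Then
$\|\sup_{t>0}|A_t[\eta]f|\|_p\lesssim W^{1/p}\|f\|_p$.
\end{lemma}

\begin{proof}
Choose $k_0\leq0$ with $2^{k_0}\sim1/W$. If $1\leq2^nt\leq2$, then $|tY|\lesssim2^{-n-k_0}$, and so $|A_t[\eta]P_{\leq n+k_0}f|\lesssim M_{\rm HL}f$. For $k>k_0$, Lemma \ref{lem:freq} (i), (ii), \eqref{eq:slice} and Theorem \ref{thm:MSS} give $M^*_{2^k}(\eta)\lesssim W^{1/p}2^{-\epsilon|k|}$. Now apply Lemma \ref{lem:freq} (iii).
\end{proof}

\subsection{A van der Corput-type lemma}

\begin{lemma}\label{lem:vdc}
Let $2\leq j\leq p-1$ be an integer, $A\geq1$ and $\delta>0$. Let $\eta$ be supported in an interval $I$ of length $r$. Assume that
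\begin{enumerate}
\item[(a)] $\max_{2\leq i\leq j}r^i|g^{(i)}|\geq\delta$ on the support of $\eta$;
\item[(b)] $r^i|g^{(i)}|\leq A\delta$ on $I$ for $j<i\leq N$;
\item[(c)] $r^i|\eta^{(i)}|\leq A$ for $0\leq i\leq N$.
\end{enumerate}
Then $e_\lambda(g,\eta)\leq CA^Cr(\lambda\delta)^{-\beta}$, where $C$ depends only on $p$, $N$ and $\beta$.
\end{lemma}

\begin{proof}
We use induction on $j$. By \eqref{eq:scale} we may take $r=\delta=1$. Cut $\eta$ smoothly into $O(1/\ell)$ pieces supported in subintervals of $I$ of length $\ell=c/A$, where $c$ is small. For each nonzero piece choose $s_1$ in its support, and put
\[
\delta_1=\max_{2\leq i\leq j}\ell^i|g^{(i)}(s_1)|\geq\ell^j.
\]
Apply \eqref{eq:scale} with $\ell$ and $\delta_1$. The derivatives of orders $j+1,\dots,N$ of the new function $g$ are at most $c$. Hence, by Taylor's formula, $\max_{2\leq i\leq j}|g^{(i)}|\sim1$ on the whole new interval. Subtract an affine function from $g$ and make a further partition into boundedly many pieces. At the cost of a factor $A^C$, we have reduced to the case
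\[
|I|\sim1,\qquad\|g\|_{C^N(I)}+\|\eta\|_{C^N}\lesssim1,\qquad|g^{(i)}|\gtrsim1\ \text{on $I$}
\]
for one index $2\leq i\leq j$. The case $\lambda\leq1$ is trivial, and the case $i=2$ is Theorem \ref{thm:MSS}.

Let $i\geq3$, and let $s_0$ minimize $|g^{(i-1)}|$ on $\overline I$. Then $|g^{(i-1)}(s)|\gtrsim|s-s_0|$. Decompose $\eta$ dyadically about $s_0$. The piece on which $|s-s_0|\sim\varrho$ satisfies the hypotheses with $i-1$ in place of $j$ and with $r\sim\varrho$, $\delta\sim\varrho^i$, $A\sim1$. Using the trivial bound for $|s-s_0|\lesssim\lambda^{-1/i}$, we get
\[
e_\lambda(g,\eta)\lesssim\lambda^{-1/i}+\sum_{\varrho\lesssim1\ \rm dyadic}\varrho(\lambda\varrho^i)^{-\beta}\lesssim\lambda^{-\beta},
\]
because $i\beta<1$.
\end{proof}

\subsection{A bilinear estimate}

Now let $w=(0,0,1)$. The tangent plane at $Y(z)$ is $y_3=1+\Pi_1y_1+\Pi_2y_2+\Pi_3$, where
\[
\Pi(z)=\big(\nabla\phi(z),\ \phi(z)-z\cdot\nabla\phi(z)\big)\in\R^3.
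\]
For a square $B$ of side $\lambda^{-1/2}$ in the $z$-plane, put
\[
A_t^Bf(x)=\lambda\int_B|f(x-tY(z))|\,dz.
\]
For a single square, $\int\sup_t(A_t^Bf)^pdx$ can be as large as $\lambda\|f\|_p^p$. Two squares with different tangent planes gain a power of $\lambda$.

\begin{lemma}\label{lem:bil}
Let $\lambda\geq1$. Suppose that $B,B'$ contain points $z,z'$ with $|\Pi(z)-\Pi(z')|\geq\theta>0$. Then, for $f\in\F_\lambda^*$,
\[
\int\sup_{1\leq t\leq2}\big(A_t^Bf\cdot A_t^{B'}f\big)^{p/2}dx\lesssim\lambda^{3/4}\theta^{-1/2}\|f\|_p^p.
\]
\end{lemma}

\begin{proof}
Put $f^*(x)=\sup_{|x'-x|\leq1/\lambda}|f(x')|^p$. By the spectral assumption, $\int f^*\lesssim\|f\|_p^p$. Define the linear forms
\[
L(X)=X_3-\nabla\phi(z)\cdot(X_1,X_2),\qquad l(x,t)=L(x-tY(z)).
\]
Tile $\R^3\times[1,2]$ by cubes $D=D_x\times D_t$ of side $\sim\lambda^{-1/2}$ with centers $(x_D,t_D)$. Let $K_D$ be the ball of radius $C\lambda^{-1/2}$ about $x_D-t_DY(z)$, and set
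\[
m_D=\int_{K_D}f^*,\qquad
F_D(y)=\lambda^2\int_{K_D\cap\{|L(X)-y|\leq C/\lambda\}}f^*(X)\,dX\quad(y\in\R).
\]
Then $\int F_D\lesssim\lambda m_D$ and $\sum_Dm_D\lesssim\lambda^{1/2}\|f\|_p^p$. Define $l'$, $m_D'$, $F_D'$ in the same way from $z'$.

Let $(x,t)\in D$. The map
\[
B\times[0,1/\lambda]\ni(\zeta,y)\mapsto x-tY(\zeta)+(0,0,y)
\]
is injective with Jacobian $t^2$. Its image lies in $K_D$, and $L=l(x,t)+O(1/\lambda)$ there. If $C$ is large, H\"older's inequality therefore gives
\[
(A_t^Bf(x))^p\lesssim F_D(l(x,t'))\quad\text{whenever $|t'-t|\leq1/\lambda$}.
\]
The same holds for $B'$. Averaging in $t'$ and integrating in $x$, we obtain
\[
\int_{D_x}\sup_{t\in D_t}\big(A_t^Bf\cdot A_t^{B'}f\big)^pdx\lesssim\lambda\int_DF_D(l)F_D'(l')\,dx\,dt.
\]
Since $\nabla l=(-\Pi_1,-\Pi_2,1,-1-\Pi_3)(z)$, we have $|\nabla l\wedge\nabla l'|\geq\theta$. The fibers of $(l,l')$ in $D$ have area $O(1/\lambda)$. So the right side is
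\[
\lesssim\theta^{-1}\int F_D\int F'_D\lesssim\theta^{-1}\lambda^2m_Dm_D'.
\]
As $|D_x|\sim\lambda^{-3/2}$, the Cauchy--Schwarz inequality yields
\[
\int_{D_x}\sup_{t\in D_t}\big(A_t^Bf\cdot A_t^{B'}f\big)^{p/2}dx\lesssim\lambda^{1/4}\theta^{-1/2}(m_Dm_D')^{1/2}.
\]
Summation over $D$ proves the lemma.
\end{proof}

\section{Properties of $\phi$}

In Sections 5 and 6, $P=(0,0,1)$ and $S$ is the graph of $1+\phi$ over a small disc $U$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Each of the integrability conditions in Theorems \ref{thm:tame} (i) and \ref{thm:smooth} (i) implies
\begin{equation}\label{eq:liminf}
\liminf_{\delta\to0}\delta^{-1/p}|\{z\in U:|\phi(z)|<\delta\}|=0.
\end{equation}

\subsection{Reduction to the form \eqref{eq:intro}}

\begin{lemma}\label{lem:model}
If \eqref{eq:liminf} holds, then $\phi$ is not flat and $h\leq p$. If $h=p$, then $p$ is an integer $b\geq3$. In this case, after possibly interchanging $u$ and $s$, there are a smooth function $\psi$ with $\psi(0)=0$ and an integer $0\leq a<b$ such that, with $v=s-\psi(u)$,
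\begin{equation}\label{eq:model}
\phi=v^bG(u,v)+\sum_{j=0}^{b-1}v^jg_j(u),\qquad G(u,0)=c_*u^a+O(u^{a+1}).
\end{equation}
Here $G$ is smooth, $c_*\neq0$ and the $g_j$ are flat at $0$.
\end{lemma}

\begin{proof}
Suppose that, in some coordinates, the Newton polyhedron lies in $\{\kappa_1\alpha_1+\kappa_2\alpha_2\geq1\}$ with $\kappa_1,\kappa_2>0$. Then $|\phi|\lesssim\delta$ on a box with sides $\delta^{\kappa_1}$ and $\delta^{\kappa_2}$, so \eqref{eq:liminf} forces $\kappa_1+\kappa_2>1/p$. In particular, $\phi$ is not flat. In adapted coordinates $(y_1,y_2)$, the infimum of $\kappa_1+\kappa_2$ is $1/h$, and it is attained if the principal face is compact. Hence $h\leq p$.

If $h=p$, the principal face is therefore a half-line, say $\{\alpha_1\geq a,\ \alpha_2=b\}$ with $a<b=p$. The Taylor series of $\phi$ is then $y_2^b$ times a series whose restriction to $y_2=0$ has order $a$. Write the curve $y_2=0$ as a graph $s=\psi(u)$. Then $y_2/v$ is smooth and nonvanishing, and Taylor's formula in $v$ gives \eqref{eq:model}.
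\end{proof}

If $h<p$, Theorem \ref{thm:IKM} applies. Until the end of Section 6 we thus assume $p=b$ and \eqref{eq:model}.

\begin{lemma}\label{lem:height}
For all large integers $m$, the height of $\phi+u^m$ is less than $b$.
\end{lemma}

\begin{proof}
Use the coordinates $(u,v)$ and the weights $\kappa_1=1/m$, $\kappa_2=(1-a/m)/b$. If $m>a(b+1)$, then $u^av^b$ and $u^m$ have weight $1$, and all other monomials of $\phi+u^m$ have larger weight. For large $m$, the number $d=1/(\kappa_1+\kappa_2)=mb/(m+b-a)$ lies in $(b-1,b)$. So $d$ is the Newton distance, the principal face is a compact edge, and the principal part is $u^a(c_*v^b+u^{m-a})$. Its zeros away from the origin have order at most $\max\{a,1\}<d$. By Appendix A.1 the coordinates are adapted, and the height is $d$.
\end{proof}

\subsection{Outside the cusp}

\begin{lemma}\label{lem:out}
There is an integer $L$ such that, near the origin,
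\[
\sum_{2\leq|\alpha|\leq b-1}|\d_z^\alpha\phi(z)|\gtrsim|v|^L\quad\text{if $|v|\geq|u|^{a+1}$}.
\]
\end{lemma}

\begin{proof}
Denote Taylor series by hats. Let $J\neq0$ be the ideal of $\C[[u,s]]$ generated by $\d^\alpha\hat\phi$ for $2\leq|\alpha|\leq b-1$. We claim that every prime ideal containing $J$ contains $\hat v$. This is clear for the maximal ideal.

Any other such prime is generated by an irreducible series $\varpi$. The second derivatives of $\hat\phi$ vanish along a Puiseux parametrization of $\varpi=0$. Hence so do $\nabla\hat\phi$ and $\hat\phi$. Thus $\varpi$ divides all derivatives of $\hat\phi$ of order less than $b$. Let $\varpi^e$ be the exact power dividing $\hat\phi$, and choose a partial derivative $\d$ with $\varpi\nmid\d\varpi$. Then $\varpi\nmid\d^e\hat\phi$, so $e\geq b$. But $\hat\phi=\hat v^b\hat G$, and $\hat G$ has order at most $a<b$. Therefore $\varpi$ is a unit times $\hat v$, which proves the claim.

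It follows that $\hat v^L\in J$ for some $L$. Truncating the coefficients in this relation, we get
\[
|v|^L\lesssim\sum_{2\leq|\alpha|\leq b-1}|\d^\alpha\phi(z)|+|z|^{(a+1)(L+1)}.
\]
If $|v|\geq|u|^{a+1}$, the last term is $O(|v|^{L+1})$ and can be absorbed.
\end{proof}

\subsection{Inside the cusp}

For $u\neq0$, let $I_u=\{s:|s-\psi(u)|\leq2|u|^{a+1}\}$.

\begin{lemma}\label{lem:in}
There is $u_1>0$ such that the following hold for $0<|u|<u_1$.
\begin{enumerate}
\item[(i)] $|\d_s^b\phi(u,s)|\sim|u|^a$ for $s\in I_u$.
\item[(ii)] $\d_s^{b-1}\phi(u,\cdot)$ has exactly one zero $s_0(u)$ in $I_u$. It depends smoothly on $u$, and $|s_0'(u)|\lesssim|u|^{-a}$.
\item[(iii)] Both $s_0(u)-\psi(u)$ and $\pi(u):=\Pi(u,s_0(u))$ are $O(|u|^n)$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:model}, $\d_s^b\phi=b!\,G(u,0)+O(|v|)$, which gives (i). On $v=0$, the function $\d_s^{b-1}\phi$ equals $(b-1)!\,g_{b-1}(u)$, which is flat. Together with (i) and the implicit function theorem, this gives (ii) and the estimate for $s_0-\psi$. Finally, $\phi$ and $\nabla\phi$ are flat functions of $u$ on $v=0$. Hence so is $\Pi$, and the estimate for $\pi$ follows.
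\end{proof}

We may decrease $u_1$ freely. We assume that $u_1<1$, that $|s_0-\psi|\leq|u|^{a+1}$, and that the cusp $\{0<|u|<u_1,\ s\in I_u\}$ lies in $U$. Put
\[
R(u)=\max_{2\leq i\leq b-1}|\d_s^i\phi(u,s_0(u))|.
\]
The flat terms will enter our estimates only through $\pi$ and $R$.

\section{Proofs of Theorem \ref{thm:tame} (i) and Theorem \ref{thm:smooth} (i)}

The necessity in Theorem \ref{thm:tame} (i) is contained in Theorem \ref{thm:IS}. It remains to prove boundedness.

\subsection{A decomposition of the averages}

We absorb the area element into $\rho$ and regard $\rho$ as a function of $z$, supported close to the origin and in $|u|<u_1$. Put $\tau=1/(20b^2)$, and let $m\geq4b(a+2)/\tau$ be a large integer. For $\lambda\geq1$, write $\rho=\rho_\lambda^0+\rho_\lambda^1+\rho_\lambda^2$, where
\begin{align*}
\rho_\lambda^0&=\rho\,\chi(\lambda^{1/m}u),\\
\rho_\lambda^1&=(\rho-\rho^0_\lambda)\big(1-\chi(v/u^{a+1})\big),\\
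\rho_\lambda^2&=(\rho-\rho^0_\lambda)\,\chi(v/u^{a+1}).
\end{align*}
For $1\leq2^nt\leq2$, we have
\begin{equation}\label{eq:dec}
A_t[\rho]f=A^0_{t,n}f+\sum_{k\geq1}A_t[\rho^1_{2^k}+\rho^2_{2^k}]P_{n+k}f,
\end{equation}
where
\[
A^0_{t,n}f=A_t[\rho]P_{\leq n}f+\sum_{k\geq1}A_t[\rho^0_{2^k}]P_{n+k}f.
\]
Let
\[
X_\lambda=\{u:\lambda^{-1/m}\leq|u|<u_1,\ R(u)<\lambda^{-\tau}\},
\]
and let $\mu_\lambda$ be the image under $\pi$ of the measure $|u|^{-a/b}du$ on $X_\lambda$. Its total mass is $O(1)$, because $a<b$. Partition $\R^3$ into a grid of cubes $Q$ of side $\lambda^{-\tau}$, and set
\[
\Sigma_\lambda=\Big(\sum_Q\mu_\lambda(Q)^p\Big)^{1/p}.
\]

\subsection{Estimates of the associated operators}

\begin{lemma}\label{lem:key}
If $m$ is large and the support of $\rho$ is sufficiently small, then the following hold.
\begin{enumerate}
\item[(i)] $\|\sup_n\sup_{1\leq2^nt\leq2}|A^0_{t,n}f|\|_p\lesssim\|f\|_p$.
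\item[(ii)] $M_\lambda(\rho_\lambda^1)\lesssim\lambda^{-\epsilon}$.
\item[(iii)] $M_\lambda(\rho_\lambda^2)\lesssim\lambda^{-\epsilon}+\Sigma_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $u\neq0$ and put $c_k=\chi(2^{k/m}u)$. This sequence decreases from $c_0=1$ to $0$, and
\[
P_{\leq n}+\sum_{k\geq1}c_kP_{n+k}=\sum_{k\geq0}(c_k-c_{k+1})P_{\leq n+k}.
\]
Only indices with $|u|^m\leq2^{m-k}$ occur in this convex combination. Let $\tilde Y(z)=Y(z)+(0,0,u^m)$. For these indices $|tY-t\tilde Y|\leq2^{m+1}2^{-n-k}$, and hence
\[
|P_{\leq n+k}f(x-tY(z))|\leq C_m M_{\rm HL}f(x-t\tilde Y(z)).
\]
Therefore $|A_{t,n}^0f|\lesssim\tilde\M(M_{\rm HL}f)$, where $\tilde\M$ is the maximal operator of the graph of $1+\phi+u^m$ with amplitude $\rho$. By Lemma \ref{lem:height} and Theorem \ref{thm:IKM}, $\tilde\M$ is bounded on $L^b$ when the support of $\rho$ is small.

In (ii) and (iii) we may assume that $\lambda$ is large.

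(ii) Fix $b$ pairwise nonparallel unit vectors. A binary form of degree less than $b$ is determined by its values at these vectors. Put $\Delta=\lambda^{-(a+1)L/m}$. By Lemma \ref{lem:out}, at each point of the support of $\rho^1_\lambda$ one of these vectors, say $e$, satisfies
\[
\max_{2\leq i\leq b-1}|\d_e^i\phi|\gtrsim\Delta.
\]
After a partition of unity at scale $c\Delta$, one vector serves on the whole support of each piece. Slice in its direction, and apply Lemma \ref{lem:vdc} with $j=b-1$, $r\sim1$, $\delta\sim\Delta$ and $A\lesssim\lambda^{C/m}$. There are $O(\Delta^{-2})$ pieces, so
\[
M_\lambda(\rho_\lambda^1)\lesssim\lambda^{1/p-\beta+C/m}
\]
with an exponent $C$ independent of $m$. We fix $m$ so large that $C/m<\beta-1/p$.

(iii) Let $\lambda^{-1/m}\leq|u|<u_1$, so that $|u|^{-a}\leq\lambda^\tau$. Put
\[
r_u=|u|^{-a/b}\lambda^{-1/b},\qquad
\eta_\lambda=\rho^2_\lambda\,\chi\Big(\frac{s-s_0(u)}{\lambda^\tau r_u}\Big).
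\]
On the support of $\eta_\lambda$ we have $|s-s_0(u)|\leq2\lambda^{2\tau-1/b}$.

\smallskip
\underline{The slices.}\quad
Let $\eta$ be supported in $I_u$, with $|\eta^{(i)}(s)|\lesssim|s-s_0(u)|^{-i}$ for $0\leq i\leq N$. Consider its dyadic piece on which $|s-s_0(u)|\sim\varrho\lesssim|u|^{a+1}$. By Lemma \ref{lem:in}, $|\d_s^{b-1}\phi|\sim|u|^a\varrho$ on this piece, and $|\d_s^b\phi|\sim|u|^a$ on $I_u$. Moreover, $\varrho^i\lesssim|u|^a\varrho^b$ for $i>b$. So Lemma \ref{lem:vdc} applies with $j=b-1$, $r\sim\varrho$, $\delta\sim|u|^a\varrho^b$ and $A\sim1$. It bounds the contribution of the piece by a constant times
\[
\varrho(\lambda|u|^a\varrho^b)^{-\beta}=r_u(\varrho/r_u)^{1-b\beta}.
\]
Recall that $b\beta>1$. Summing over $\varrho\geq r_u$ and estimating the remaining part trivially, we get
\begin{equation}\label{eq:oneslice}
e_\lambda(\phi(u,\cdot),\eta)\lesssim r_u.
\end{equation}
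If $\eta$ vanishes for $|s-s_0(u)|\leq\lambda^\tau r_u$, the bound improves to $\lambda^{-\epsilon}r_u$. This applies to the slices of $\rho_\lambda^2-\eta_\lambda$. Since $\lambda^{1/p}r_u=|u|^{-a/b}$ is integrable, \eqref{eq:slice} gives $M_\lambda(\rho_\lambda^2-\eta_\lambda)\lesssim\lambda^{-\epsilon}$.

\smallskip
\underline{The slices with $R(u)\geq\lambda^{-\tau}$.}\quad
The function $\eta_\lambda(u,\cdot)$ is supported in an interval about $s_0(u)$ of length $r=4\lambda^\tau r_u$, and $\lambda^{-1/b}\leq r\leq4\lambda^{2\tau-1/b}$. As $r$ is much smaller than $\lambda^{-\tau}$, we have $\max_{2\leq i\leq b-1}|\d_s^i\phi|\geq\lambda^{-\tau}/2$ on this interval. Apply Lemma \ref{lem:vdc} with $j=b-1$, $\delta=r^{b-1}\lambda^{-\tau}/2$ and $A\sim1$. It gives
\[
e_\lambda(\phi(u,\cdot),\eta_\lambda(u,\cdot))\lesssim\lambda^{2\tau-1/b}\lambda^{-\beta(1/b-\tau)}\leq\lambda^{-1/b}\lambda^{3\tau-1/b^2}.
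\]
These slices therefore contribute $O(\lambda^{-\epsilon})$ to $M_\lambda(\eta_\lambda)$.

\smallskip
\underline{The slices with $u\in X_\lambda$.}\quad
Let $\eta_Q$ be the restriction of $\eta_\lambda$ to those $u\in X_\lambda$ for which $\pi(u)\in Q$. Only $O(\lambda^{3\tau})$ cubes occur. By \eqref{eq:slice} and \eqref{eq:oneslice},
\begin{equation}\label{eq:narrow}
M_\lambda(\eta_Q)\lesssim\mu_\lambda(Q).
\end{equation}
Let $f\in\F_\lambda$ and $F_Q=A_t[\eta_Q]f$. We separate the largest term and its neighbors from the others, as in Bourgain and Guth \cite{BoG11}:
\begin{equation}\label{eq:BG}
\Big|\sum_QF_Q\Big|\leq27\Big(\sum_Q|F_Q|^p\Big)^{1/p}+\sum_{\overline Q\cap\overline{Q'}=\emptyset}|F_QF_{Q'}|^{1/2}.
\end{equation}
By \eqref{eq:narrow}, the supremum in $t$ of the first term has $L^p$ norm $O(\Sigma_\lambda\|f\|_p)$.

Since $|s_0'|\lesssim\lambda^\tau$, the support of $\eta_\lambda$ meets $O(\lambda^{1+2\tau-1/b})$ squares $B$ of a grid of side $\lambda^{-1/2}$. We have $|F_Q|\lesssim\lambda^{-1}\sum_BA_t^Bf$, where $B$ runs over the squares containing a point at which $\eta_Q\neq0$. At such a point, $\Pi$ is within $O(\lambda^{2\tau-1/b})$ of $Q$. So if $\overline Q\cap\overline{Q'}=\emptyset$, Lemma \ref{lem:bil} applies with $\theta=\lambda^{-\tau}/2$ to every pair of squares belonging to $Q$ and $Q'$. Minkowski's inequality in $L^{p/2}$ gives
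\[
\Big\|\sup_{1\leq t\leq2}|F_QF_{Q'}|^{1/2}\Big\|_p\lesssim\lambda^{2\tau-1/b}\lambda^{(3/4+\tau/2)/b}\|f\|_p.
\]
There are $O(\lambda^{6\tau})$ pairs $Q,Q'$. Hence the last sum in \eqref{eq:BG} contributes $O(\lambda^{9\tau-1/(4b)})\|f\|_p$, and this exponent is negative.
\end{proof}

We may assume $m\geq2N$, so that $\|\rho^1_\lambda+\rho^2_\lambda\|_{C^N}\lesssim\lambda^{1/2}$. By \eqref{eq:dec} and Lemmas \ref{lem:freq} and \ref{lem:key}, $\M$ is $L^p$ bounded near $P$ provided that
\begin{equation}\label{eq:goal}
\sum_{k\geq1}\Sigma_{2^k}<\infty.
\end{equation}
The next lemma relates $\mu_\lambda$ to the measure of slabs.

\begin{lemma}\label{lem:slab}
Let $\lambda$ be large, $\lambda^{-\tau}\leq\delta\leq2\lambda^{-\tau/2}$ and $q\in\R^3$. Then
\[
\mu_\lambda(q+[-\delta,\delta]^3)\leq\delta^{-1/p}\,|\{z\in U:|\phi(z)-q_1u-q_2s-q_3|<C\delta\}|.
\]
\end{lemma}

\begin{proof}
Let $u\in X_\lambda$ with $\pi(u)\in q+[-\delta,\delta]^3$, and let $|s-s_0(u)|\leq|u|^{-a/b}\delta^{1/b}$. By the choice of $m$, we have $\delta^{1/b}\leq\lambda^{-\tau/(4b)}\leq|u|^{a+2}$, so $s\in I_u$. Taylor's formula at $s_0(u)$ and Lemma \ref{lem:in} (i) give
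\[
|\phi(u,s)-\pi_1(u)u-\pi_2(u)s-\pi_3(u)|\lesssim R(u)+|u|^a|s-s_0(u)|^b\lesssim\delta.
\]
Thus $(u,s)$ belongs to the set on the right side. Integration in $s$ and $u$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth} (i)}

Since $\mu_\lambda$ has bounded mass, Lemma \ref{lem:slab} gives
\[
\Sigma_\lambda\lesssim\sup_Q\mu_\lambda(Q)^{1/p'}\lesssim\omega_V(C\lambda^{-\tau})^{1/p'}.
\]
The function $\delta^{1/p}\omega_V(\delta)$ is nondecreasing. So the assumed integrability implies \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:tame} (i)}

We may assume that $\phi$ is definable on $U$. The function $\psi$ need not be definable, but $s_0$ is. Indeed, the definable set
\[
\{z\in U:\d_s^{b-1}\phi(z)=0,\ \d_s^b\phi(z)\neq0\}
\]
has discrete, hence finite, fibers over the $u$-axis. If $u_1$ is small, its part over $(0,u_1)$ is a finite disjoint union of graphs of continuous definable functions. Since $s_0$ is continuous, it is one of these functions. The same holds over $(-u_1,0)$.

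Thus the components $\pi_i$ are definable. After decreasing $u_1$, each $\pi_i'$ is monotone on either side of $0$. Its limit at $0$ is zero, by Lemma \ref{lem:in} (iii). Hence $\pi_i$ is monotone on either side, and
\begin{equation}\label{eq:mono}
|\pi_i(u)|\leq|u||\pi_i'(u)|\leq|\pi_i'(u)|.
\end{equation}

Put $\delta=\lambda^{-\tau/2}$, so that the cubes $Q$ have side $\delta^2$. If $Q$ does not meet $[-\delta,\delta]^3$, there is an index $i$ with $|q_i|>\delta$ for all $q\in Q$. By \eqref{eq:mono}, $\pi^{-1}(Q)$ is then contained in two intervals of length $\delta$. So $\mu_\lambda(Q)\lesssim\delta^{1-a/b}$, and these cubes contribute $O(\delta^{(1-a/b)/p'})$ to $\Sigma_\lambda$. The other cubes lie in $[-2\delta,2\delta]^3$. Lemma \ref{lem:slab} with $q=0$ now gives
\[
\Sigma_\lambda\lesssim\lambda^{-\epsilon}+\delta^{-1/p}|\{z\in U:|\phi(z)|<C\delta\}|.
\]
For $\lambda=2^k$, the numbers $\delta$ form a geometric sequence. The sum of the last terms is therefore $O(\int_U|\phi|^{-1/p}dz)$, and \eqref{eq:goal} follows. \qed

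\section{Proof of Theorem \ref{thm:tame} (ii)}

We use two ideas from the analytic case in \cite{LLOO26}: a gradient inequality, and a decomposition according to the sizes of the derivatives. After a rotation, $S$ is parametrized near $P$ by $(z_0+z,\phi(z))$, where $\phi$ is smooth and definable, $\phi(0)=0$ and $\nabla\phi(0)=0$. Put $D_j=\max_{|\alpha|=j}|\d^\alpha\phi|$. Since $P$ is of finite type, $D_k\sim1$ near the origin for some $k\geq2$.

\subsection{A gradient inequality}

A smooth definable function $F$ with $F(0)=0$ satisfies $|F|\leq|\nabla F|$ near $0$. Otherwise, curve selection gives a definable $C^1$ curve in $\{|F|>|\nabla F|\}$ tending to $0$. Its coordinates are eventually monotone, so we may assume that it has finite length. Then $\log|F|$ is bounded on it, contradicting $F(0)=0$. Applying this to $\phi$ and its first derivatives, we get
\begin{equation}\label{eq:grad}
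D_0+D_1\lesssim D_2\quad\text{near the origin}.
\end{equation}

\subsection{A decomposition into squares}

Fix a small $c>0$ and a square $B_0$ of small side $r_0$ centered at the origin. Call a dyadic subsquare $B$ with side $r$ and center $z_B$ \emph{good} if
\[
rD_{j+1}(z_B)\leq cD_j(z_B)\quad\text{for $2\leq j<k$}.
\]
We claim that the squares of side $r$ which are not good have total area $O(r\log(1/r))$.

For such a square, let $j$ be the largest index for which the inequality fails, and put $\theta=D_{j+1}(z_B)$. Then $r^iD_{j+1+i}(z_B)\leq c^i\theta$ for $0\leq i\leq k-j-1$. In particular, $r^{k-j-1}\lesssim\theta\lesssim1$. By Taylor's formula, there are a derivative $F=\d^\alpha\phi$ with $|\alpha|=j$ and a coordinate direction $e$ such that
\[
B\subset\{z\in B_0:|F|\leq Cr\theta,\ |\d_eF|\geq\theta/2\}.
\]
By definability, every line parallel to $e$ meets such a set in a bounded number of intervals. Each of them has length $O(r)$, so the set has area $O(r)$. Adjusting the constants, we may round $\theta$ to one of $O(\log(1/r))$ powers of $2$. This proves the claim.

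Consequently, the maximal good squares cover almost all of $B_0$, and those of side $r$ have total area $O(r\log(1/r))$.

\subsection{Summation}

Let $B$ be good and put $\kappa=100D_2(z_B)$, so that $\kappa\gtrsim r^{k-2}$. Consider
\[
\phi_B(\zeta)=\frac{\phi(z_B+r\zeta)-\phi(z_B)-r\nabla\phi(z_B)\cdot\zeta}{\kappa r^2}\quad\text{for $|\zeta|<2$}.
\]
Its derivatives of orders $3,\dots,N+1$ are $O(c+r_0)$. Hence $|\nabla\phi_B|\leq1/4$, and $|\d_e^2\phi_B|\gtrsim1$ for some unit vector $e$. Define the linear map
\[
T(\zeta,\zeta_3)=(r\zeta,\ r\nabla\phi(z_B)\cdot\zeta+\kappa r^2\zeta_3).
\]
The point of $S$ with parameter $z_B+r\zeta$ is $T(w+(\zeta,\phi_B(\zeta)))$, where
\[
w=\Big(\frac{z_0+z_B}{r},\ \frac{\phi(z_B)-\nabla\phi(z_B)\cdot(z_0+z_B)}{\kappa r^2}\Big).
\]
By \eqref{eq:grad}, $|w|\lesssim r^{-2}$. Apply Lemma \ref{lem:shift} with a nonnegative amplitude equal to $1$ on $[-1/2,1/2]^2$. It shows that the maximal operator of the part of $S$ over $B$ has $L^p$ norm $O(|B|r^{-2/p})$. The sum over the maximal good squares is
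\[
\lesssim\sum_{r=r_0,\,r_0/2,\,\dots}r^{1-2/p}\log(1/r),
\]
which is finite because $p>2$. \qed

\section{Proof of Theorem \ref{thm:smooth} (ii)}

Let $p=b\geq3$ be an integer. We use the elementary fact that $|F^{(j)}|\geq\theta$ on an interval implies that $\{|F|<\delta\}$ has measure $O((\delta/\theta)^{1/j})$ in that interval. The letter $\ell$ denotes an arbitrary affine function of one variable, and all estimates are uniform in $\ell$.

\subsection{A smooth staircase}

Let $\Theta$ be the smooth function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and whose derivative on $(0,1)$ is a constant times $\exp(-(x(1-x))^{-1/2})$. For small $\delta$,
\begin{equation}\label{eq:Theta}
|\{x\in[0,1]:|\Theta-\ell|<\delta\}|\lesssim(\log1/\delta)^{-2}.
\end{equation}
Indeed, $|\Theta''|\gtrsim\delta^{1/2}$ on the two intervals where $x(1-x)\geq16(\log1/\delta)^{-2}$ and $|1-2x|\geq\delta^{1/4}$.

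Start from $[0,1]$. At the $n$-th step, remove an open \emph{gap} of length $4^{-n}$ from the middle of each remaining interval. This leaves $2^n$ \emph{intervals of generation $n$}, each of length $2^{-n-1}(1+2^{-n})$. With a small constant $c_0>0$, put
\[
\varepsilon_n=c_0\exp(-n2^{n/p'}),\qquad
g(u)=\sum_{n\geq1}\varepsilon_n\sum_J\Theta(4^n(u-\inf J))\quad(0\leq u\leq1),
\]
where $J$ runs over the gaps removed at step $n$. The series converges in $C^\infty$, and $g'$ is flat at $0$ and $1$. Extend $g$ smoothly to $\R$ so that $g'$ has period $1$. The construction gives:
\begin{enumerate}
\item[(a)] the oscillation of $g$ on an interval of generation $n$ is $O(\varepsilon_{n+1})$;
\item[(b)] the values of $g$ on distinct intervals of generation $n$ differ by at least $\varepsilon_n$.
\end{enumerate}

\begin{lemma}\label{lem:stair}
For every $\gamma<p'$ and small $\delta$,
\[
|\{u\in[-1,2]:|g-\ell|<\delta\}|\lesssim(\log1/\delta)^{-\gamma}.
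\]
\end{lemma}

\begin{proof}
It suffices to treat $[0,1]$. Let $n$ and $n'\leq n$ be the largest integers with $\varepsilon_n\geq\delta^{1/2}$ and $\varepsilon_{n'}\geq\delta^{1/4}$. Then $2^n\lesssim(\log1/\delta)^{p'}$ and $2^{-n'}\lesssim(\log1/\delta)^{-\gamma}$. By \eqref{eq:Theta}, a gap $J$ removed in the first $n$ steps contributes $O(|J|(\log1/\delta)^{-2})$. Since $p'<2$, it remains to consider the intervals of generation $n$.

If $|\ell'|\geq\delta^{1/4}$, each of them contributes $O(\delta^{1/4})$ by (a). Otherwise, the values of $g$ on our set lie in an interval of length $3\delta^{1/4}$. By (b), the set then meets at most four intervals of generation $n'$.
\end{proof}

Let $S$ be the surface
\[
y=(u,\ g(u)+v,\ 1+g(u)+v^b),\qquad-1<u<2,\quad|v|<1/2.
\]
It is the graph of $1+\phi$ with $\phi(u,s)=g(u)+(s-g(u))^b$. It is of finite type, since $\d_s^b\phi=b!$. It is transversal, since $1+\phi-z\cdot\nabla\phi=1-(b-1)v^b+O(c_0)>0$.

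\subsection{The measure of slabs}

If the normal of $H$ is nearly horizontal, then $\sigma(\{d_H<\delta\})\lesssim\delta$. For the other planes, we have to estimate the area of
\[
\{(u,v):|v^b-qv+(1-q)g(u)-\ell(u)|<\delta\}
\]
uniformly in $q\in\R$ and $\ell$.

The part with $|v|\geq\delta^{1/(2b)}$ has area $O(\delta^{(b+2)/(4b)})$, as the second derivative in $v$ shows. If $|q|\geq\delta^{1/4}$, the remaining part has area $O(\delta^{3/4})$, as the first derivative shows. Both exponents exceed $1/b$.

If $|q|<\delta^{1/4}$, then $|(1-q)g(u)-\ell(u)|<3\delta^{1/4}$ on the remaining part. By Lemma \ref{lem:stair}, this confines $u$ to a set of measure $O((\log1/\delta)^{-\gamma})$. For each $u$, the admissible $v$ form a set of measure $O(\delta^{1/b})$. This proves \eqref{eq:log} for every $\gamma<p'$.

\subsection{A lower bound for the maximal operator}

Let $\rho=1$ near the arc $\{0\leq u\leq1,\ v=0\}$. By a partition of unity, it suffices to show that $\M_\rho$ is unbounded on $L^b$. For large $n$, put
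\[
\varepsilon=\varepsilon_n,\qquad\Lambda=2^n,\qquad K=\log(1/\varepsilon)\sim n\Lambda^{1/p'}.
\]
In each interval of generation $n$, choose one of generation $n+n_0$, where $2^{n_0/p'}\geq6b$ and $n_0$ is fixed. By (a) and (b), we obtain intervals $J_1,\dots,J_\Lambda$ of length $\sim1/\Lambda$ and numbers $h_i\in[0,1]$ such that
\[
|g-h_i|\leq\varepsilon^{5b}\ \text{on $J_i$},\qquad|h_i-h_j|\geq\varepsilon\ \text{for $i\neq j$}.
\]
Let $f(x)=|x_3|^{-1/b}$ on the open set
\[
|x_1|,|x_2|<3,\qquad\dist(x_2,\varepsilon^2\Z)<2\varepsilon^2/\Lambda,\qquad\varepsilon^{5b}<|x_3|<1,
\]
and $f=0$ elsewhere. Then $\|f\|_b^b\lesssim K/\Lambda$.

Put $\theta_i=h_i/(1+h_i)$ and
\[
\Omega_i=\{x\in[0,1]^2\times[\varepsilon,1]:\dist(x_2-\theta_ix_3,\varepsilon^2\Z)\leq\varepsilon^2/\Lambda\}.
\]
For $x\in\Omega_i$, take $t=x_3/(1+h_i)$. If $u\in J_i$ and $\varepsilon^4\leq v\leq\varepsilon^3$, the corresponding point $y\in S$ satisfies
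\[
|x_3-ty_3|\sim x_3v^b,\qquad x_2-ty_2=x_2-\theta_ix_3+O(\varepsilon^3).
\]
Hence $f(x-ty)\sim x_3^{-1/b}v^{-1}$. Integration in $u$ and $v$ gives
\begin{equation}\label{eq:lower}
\M_\rho f(x)\gtrsim x_3^{-1/b}K/\Lambda\quad\text{for $x\in\bigcup_i\Omega_i$}.
\end{equation}

For $\varepsilon\leq T\leq1/2$, let $\nu$ be the normalized Lebesgue measure on $[0,1]^2\times[T,2T]$. Integration in $x_2$ shows that $\nu(\Omega_i)\sim1/\Lambda$. On $\Omega_i\cap\Omega_j$ with $i\neq j$, the number $(\theta_i-\theta_j)x_3$ is within $2\varepsilon^2/\Lambda$ of $\varepsilon^2\Z$. Since $T|\theta_i-\theta_j|\geq\varepsilon^2/4$, this happens for a proportion $O(1/\Lambda)$ of the values of $x_3$. So $\nu(\Omega_i\cap\Omega_j)\lesssim\Lambda^{-2}$, and the Cauchy--Schwarz inequality gives
\[
\nu\Big(\bigcup_i\Omega_i\Big)\geq\frac{(\sum_i\nu(\Omega_i))^2}{\sum_{i,j}\nu(\Omega_i\cap\Omega_j)}\gtrsim1.
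\]
There are $\sim K$ dyadic values of $T$. Therefore \eqref{eq:lower} yields $\|\M_\rho f\|_b^b\gtrsim K(K/\Lambda)^b$, and
\[
\frac{\|\M_\rho f\|_b}{\|f\|_b}\gtrsim K\Lambda^{-1/p'}\sim n.
\]
Since $n$ is arbitrary, $\M_\rho$ is unbounded. \qed

\appendix
\section{Newton polyhedra and o-minimal structures}

\subsection{Newton polyhedra and heights}

Let $\phi$ be smooth near $0\in\R^2$, with $\phi(0)=0$, $\nabla\phi(0)=0$ and Taylor series $\sum c_\alpha z^\alpha$. Its \emph{Newton polyhedron} is the convex hull of $\bigcup_{c_\alpha\neq0}(\alpha+[0,\infty)^2)$. It is empty exactly when $\phi$ is flat. Otherwise its boundary meets the diagonal at a point $(d,d)$, and $d$ is the \emph{Newton distance}. The smallest face containing this point is the \emph{principal face}, and the sum of the terms $c_\alpha z^\alpha$ on that face is the \emph{principal part}.

The \emph{height} $h$, introduced by Varchenko \cite{Var76}, is the supremum of $d$ over all smooth local coordinate systems. Coordinates with $d=h$ are \emph{adapted}. We use two results of \cite{IkM11} for smooth nonflat $\phi$.
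\begin{itemize}
\item Adapted coordinates exist.
\item If the principal face is a compact edge and the principal part vanishes to order at most $d$ at each point of the unit circle, then the coordinates are adapted.
\end{itemize}

\subsection{O-minimal structures}

An \emph{o-minimal expansion of the real field} specifies, for each $n$, a Boolean algebra of \emph{definable} subsets of $\R^n$. These contain the semialgebraic sets and are stable under products and projections. The definable subsets of $\R$ are required to be finite unions of points and intervals. A function is definable if its graph is. The structure generated by $\exp$ and the restricted analytic functions is o-minimal \cite{DMM94}.

We use the following facts from \cite{vdD98}.
\begin{itemize}
\item Derivatives of definable functions are definable.
\item A definable function of one variable is piecewise $C^1$ and monotone, with finitely many pieces.
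\item A definable subset of $\R^2$ with finite fibers is, over a small interval $(0,u_1)$, a finite disjoint union of graphs of continuous definable functions.
\item The number of connected components is bounded in a definable family of sets.
\item Every limit point of a definable set is the endpoint of a definable curve in that set (curve selection).
\end{itemize}

\end{document}
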